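\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\KR{\mathrm{KR}}
\newcommand\GSp{\mathrm{GSp}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\form{\langle\ ,\ \rangle}

\title{Triangular matrices and the $p$-rank\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ng\^o--Genestier formula for the $p$-rank on
the Kottwitz--Rapoport strata of the Siegel moduli space with Iwahori level
structure. The Hodge filtration is the image of a triangular matrix, and
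the $p$-rank is the number of nonzero entries on its diagonal. Perturbing
this diagonal proves the density of the ordinary locus, with no
combinatorics of alcoves.
\end{abstract}

\section*{Introduction}

In \cite[Th\'eor\`eme 4.1]{NG}, Ng\^o and Genestier computed the $p$-rank on
each Kottwitz--Rapoport stratum $\cA_w$ of the Siegel moduli space with
Iwahori level structure in characteristic $p$: it is the number of entries
$t$ on the diagonal of the monomial matrix $w$. They translate the type of
each kernel in the chain of isogenies into incidence conditions on lattices,
move to a torus-fixed point, and test these conditions on monomial bases.
Hamacher \cite{Ham} gave a variant using Dieudonn\'e modules and extended
alcoves, and Hartwig \cite{Har} extended the result to other PEL data.
The main application in \cite{NG}, the density of the ordinary locus, also
needs the theorem of Kottwitz and Rapoport \cite{KR} that permissible
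alcoves are admissible. In \cite{KR}, and again in Haines--Ng\^o \cite{HN},
that theorem is obtained by studying the Bruhat order for the general linear
group and then descending to the symplectic group.

This note derives both results from one description. A point of the local
model is given by a matrix $g$ over $k[[t]]$, triangular modulo $t$, whose
symplectic adjoint $g^*$ satisfies $gg^*=t$ up to a unit. The two ends of
the Hodge exact sequence are then the cokernels of $g^*$ and of $g$. It
follows at once that the $p$-rank is the number of units on the diagonal of
$g$. Diagonals of triangular matrices multiply, so this number is the same
for $g$ and for $w$. Incidence conditions, Dieudonn\'e theory and alcove
coordinates are all avoided. Moreover, the formula applies directly to an
arbitrary $g$, whose stratum we need not identify. To prove density it is
therefore enough to deform $w$ so that one more unit appears on the diagonal.

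Sections 1 and 2 contain the standard material needed to state the theorem.
Section 3 defines the strata and constructs the deformation, which is used
only for density. The whole proof of the formula is in Section 4. Besides
basic facts on abelian varieties, we quote only the two results on which the
definition of the strata rests: the local model diagram and the Iwahori
decomposition.

Several ideas are borrowed. Counting the separable steps of the chain by
means of differentials is the starting point of \cite{NG}, and the cokernels
that we compute also occur among the invariants of G\"ortz and Yu \cite{GY}.
The equation $gg^*=t$ imitates $FV=p$; Hartwig \cite{Har} describes the strata
and their $p$-rank through Frobenius itself. The diagonal entries of $g$ play
the role of the parameters of Oort and Tate \cite{OT}; compare \cite{PR}.
Climbing from $w$ to a translation one reflection at a time is the strategy
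of \cite{KR}, and the corresponding curves appear, under the name of
symplectic mutations, in \cite{FLMP,Mi}. What this note adds is the
computation of Section 4 and the resulting choice of curve in
Lemma~\ref{deform}.

\section{Review of the local model}

Let $p$ be any prime, let $n\geq1$, and let $N\geq3$ be prime to $p$. The
statements to be proved are geometric, so all schemes are taken over an
arbitrary algebraically closed field $k$ of characteristic $p$.

Let $\cA$ be the moduli space of chains
\[
A=\bigl(A_0\xrightarrow{\alpha_1}A_1\xrightarrow{\alpha_2}\cdots
\xrightarrow{\alpha_n}A_n\bigr)
\]
of isogenies of degree $p$ between abelian varieties of dimension $n$, with a
symplectic level $N$ structure on $A_0$ and principal polarizations
$\lambda_0,\lambda_n$ of $A_0,A_n$ such that
\begin{equation}\label{p}
[p]_{A_0}=\lambda_0^{-1}\,\alpha_1^\vee\cdots\alpha_n^\vee\,
\lambda_n\,\alpha_n\cdots\alpha_1 .
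\end{equation}
For $A\in\cA(k)$ we have the Hodge exact sequences
\[
0\to\omega_i\to H^1_{\rm dR}(A_i)\to\Lie(A_i^\vee)\to0 ,
\qquad \omega_i=H^0(A_i,\Omega^1).
\]
Pull-back by $\alpha_i$ maps the $i$-th sequence to the $(i-1)$-st. On the
left it is the cotangent map of $\alpha_i$, and on the right it is the
tangent map of $\alpha_i^\vee$.

Section 2 describes a standard chain $V_0\leftarrow\cdots\leftarrow V_n$ of
vector spaces of dimension $2n$, with symplectic forms on $V_0$ and $V_n$.
The \emph{local model} $\cM$ is the projective scheme of families of
$n$-dimensional subspaces $L_i\subset V_i$ such that $L_i$ maps into
$L_{i-1}$ and $L_0,L_n$ are isotropic. Let $\cW$ classify the pairs
$(A,\iota)$, where $\iota:H^1_{\rm dR}(A_\bullet)\to V_\bullet$ is an
isomorphism of chains respecting the forms. Setting $\pi(A,\iota)=A$ and
$f(A,\iota)=\iota(\omega_\bullet)$ gives a diagram of schemes of finite type
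\[
\cA\xleftarrow{\ \pi\ }\cW\xrightarrow{\ f\ }\cM .
\]

\begin{theorem}[de Jong \cite{dJ}, Rapoport--Zink \cite{RZ}]\label{diagram}
The morphisms $\pi$ and $f$ are smooth, and $\pi$ is surjective.
\end{theorem}

\section{The standard chain}

Put $\cO=k[[t]]$, $K=k(\!(t)\!)$ and $i'=2n+1-i$. Let $e_1,\dots,e_{2n}$ be
the standard basis of $K^{2n}$. Consider the alternating form whose only
nonzero values on this basis are $\langle e_i,e_{i'}\rangle=\varepsilon_i$,
where $\varepsilon_i=1$ for $i\leq n$ and $\varepsilon_i=-1$ for $i>n$. Write
$h^*$ for the adjoint of a matrix $h$. On matrix units,
\begin{equation}\label{adj}
E_{ab}^*=\varepsilon_a\varepsilon_b\,E_{b'a'} .
\end{equation}
For $0\leq i\leq 2n$ let
\[
\Lambda_i=t\cO e_1\oplus\dots\oplus t\cO e_i\oplus
\cO e_{i+1}\oplus\dots\oplus\cO e_{2n}.
\]
The dual lattice of $\Lambda_i$ is $t^{-1}\Lambda_{2n-i}$. The standard chain
is $V_i=\Lambda_i/t\Lambda_i$ for $0\leq i\leq n$, with the maps induced by
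the inclusions, the form $\form$ on $V_0$ and the form $t^{-1}\form$ on $V_n$.

Let $R$ be the ring of matrices sending every $\Lambda_i$ into itself. It
consists of the matrices over $\cO$ that are lower triangular modulo $t$, and
it is stable under $*$. An element $h\in R$ acts on the line
$\Lambda_{i-1}/\Lambda_i$ by the scalar $\chi_i(h)=h_{ii}\bmod t$. Thus each
$\chi_i:R\to k$ is a ring homomorphism, and $\chi_i(h^*)=\chi_{i'}(h)$ by
\eqref{adj}. Identifying scalars with scalar matrices, put
\begin{gather*}
I=\{b\in R: b^*b\in\cO^\times\},\qquad
\cG=\{g\in R: g^*g\in t\cO^\times\},\\
\rho(g)=\#\{1\leq i\leq 2n:\chi_i(g)\neq0\}.
\end{gather*}
The group $I$ is the Iwahori subgroup of $\GSp_{2n}(K)$ fixing the
$\Lambda_i$, and it acts on $\cM$. Both the set $\cG$ and the function $\rho$
are invariant under left and right multiplication by $I$.

The next lemma is the usual embedding of $\cM$ in the affine flag variety
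(see \cite{Go}), read on points. We include a proof for completeness.

\begin{lemma}\label{param}
The rule $L(g)=(g\Lambda_i/t\Lambda_i)_{0\leq i\leq n}$ maps $\cG$ onto
$\cM(k)$.
\end{lemma}

\begin{proof}
For $g\in\cG$ we have
$t\Lambda_i=gg^*\Lambda_i\subset g\Lambda_i\subset\Lambda_i$. The determinant
of $g$ has valuation $n$, and $g$ multiplies the form by an element of
$t\cO$. Hence $L(g)\in\cM(k)$.

Conversely, let $L\in\cM(k)$, and let $\cL_i\subset\Lambda_i$ be the inverse
image of $L_i$; it has colength $n$. The forms $t^{-1}\form$ on $\cL_0$ and
$t^{-2}\form$ on $\cL_n$ are integral by isotropy, and perfect because their
discriminants are units. Dualizing $\cL_n\subset\cL_0$ gives
$t\cL_0\subset\cL_n$. A symplectic basis of $\cL_0$ provides a matrix $g$ with
$g^*g=t$ and $g\Lambda_0=\cL_0$. Now $(g^{-1}\cL_i/t\Lambda_0)_i$ and
$(\Lambda_i/t\Lambda_0)_i$ are two flags in $V_0$, of codimensions
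$0,\dots,n$, each ending in a Lagrangian. The group $\mathrm{Sp}_{2n}(k)$ is
transitive on such flags, so we may arrange that $g\Lambda_i=\cL_i$ for
$0\leq i\leq n$. Then $g$ and $g^*=tg^{-1}$ send each of
$\Lambda_0,\dots,\Lambda_n$ into itself. By duality $g$ does the same for
$\Lambda_n,\dots,\Lambda_{2n}$, so $g\in\cG$.
\end{proof}

\section{The Kottwitz--Rapoport set}

The Iwahori decomposition \cite{IM} states that $\GSp_{2n}(K)$ is the disjoint
union of the double cosets $IwI$, where $w$ runs through the extended affine
Weyl group. We represent each $w$ by a monomial similitude whose multiplier
is a power of $t$ and whose nonzero entries are powers of $t$ up to sign.
Let $\KR$ be the set of those $w$ that lie in $\cG$, that is, for which
\[
w\in R,\qquad w^*=tw^{-1}\in R .
\]
This is the permissible set of \cite{KR} for the coweight $\mu=(1^n,0^n)$.
By Lemma~\ref{param}, $\cM(k)$ is covered by the Schubert cells
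$X_w=L(IwI)=I\cdot L(w)$ with $w\in\KR$. The \emph{Kottwitz--Rapoport strata}
are
\[
\cA_w=\pi\bigl(f^{-1}(X_w)\bigr),\qquad w\in\KR .
\]

Let $w\in\KR$. As $w$ and $tw^{-1}$ are integral, the nonzero entries of $w$
are $\pm1$ or $\pm t$. Moreover $w_{j'j'}=(w^*)_{jj}=t(w^{-1})_{jj}$, so for
each $j$
\begin{equation}\label{pairs}
\text{either}\quad w_{jj}=w_{j'j'}=0\quad\text{or}\quad w_{jj}w_{j'j'}=t .
\end{equation}
In particular the diagonal elements of $\KR$ are the translations
$\mathrm t_{y\mu}$, with $y$ in the finite Weyl group.

The rest of this section is needed only for Corollary~\ref{dense}.

\begin{lemma}\label{deform}
If $w\in\KR$ is not diagonal, there is $h\in R$ such that $w+sh\in\cG$ for
all $s\in k$, and $\rho(w+sh)>\rho(w)$ for all but finitely many $s$.
\end{lemma}

\begin{proof}
Choose $j$ with $w_{jj}=w_{j'j'}=0$. We shall take $h=E_{jj}$, corrected if
necessary by one further entry so as to respect the form.

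Put $Y_i=t^{-1}wE_{ii}w$. Since $w$ is monomial, the matrices $Y_j$ and
$Y_{j'}^*=tw^{-1}E_{jj}w^{-1}$ have the form $zE_{cd}$ and $z^{-1}E_{dc}$ for
some $z\in K^\times$. One of them lies in $R$: if $z\in\cO^\times$, one of
them is lower triangular, and otherwise one of them is divisible by $t$.
Exchanging $j$ and $j'$ if necessary, we may assume that $Y_{j'}\in R$.

Let $\nu=w^{-1}E_{jj}$. It is a multiple of $E_{aj}$ for some $a\neq j$, and
$\nu^*=t^{-1}E_{j'j'}w$. Hence $\nu^2=\nu\nu^*=\nu^*\nu=0$. Set
\[
\xi=\begin{cases}\nu&\text{if }a=j',\\ \nu-\nu^*&\text{if }a\neq j',\end{cases}
\qquad
h=w\xi=\begin{cases}E_{jj}&\text{if }a=j',\\
E_{jj}-Y_{j'}&\text{if }a\neq j'.\end{cases}
\]
In both cases $h\in R$, $\xi^2=0$ and $\xi^*=-\xi$ (in the first case, by
\eqref{adj}). Therefore
\[
(w+sh)^*(w+sh)=(1-s\xi)\,w^*w\,(1+s\xi)=t ,
\]
and $w+sh\in\cG$. In both cases $he_j=e_j$, because $\nu^*$ is a multiple of
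$E_{j'a'}$ and so kills $e_j$ when $a\neq j'$. Thus $\chi_j(w+sh)=s$. Finally,
each $\chi_i(w+sh)$ is an affine function of $s$, so those that are nonzero
at $s=0$ are nonzero for all but finitely many $s$.
\end{proof}

\begin{proposition}[Kottwitz--Rapoport]\label{closure}
The union of the cells $X_w$ with $w\in\KR$ diagonal is dense in $\cM$.
\end{proposition}

\begin{proof}
The closure $Z$ of this union is stable under $I$. Suppose that some $X_w$ is
not contained in $Z$, and choose such a $w$ with $\rho(w)$ maximal. It is not
diagonal, so Lemma~\ref{deform} provides a matrix $h$. The subspaces
$L(w+sh)_i$ are the images of endomorphisms of $V_i$ of constant rank $n$, so
$s\mapsto L(w+sh)$ is a morphism $\mathbb A^1\to\cM$. As $\rho$ is constant on
double cosets and $\rho(w)$ is maximal, all but finitely many $s$ are mapped
into $Z$. Hence so is $s=0$. Then $X_w=I\cdot L(w)\subset Z$, a contradiction.
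\end{proof}

\section{Diagonals and $p$-rank}

The \emph{$p$-rank} of $A\in\cA(k)$ is $\log_p\#A_0[p](k)$, and $A$ is
\emph{ordinary} when this number is $n$. For $w\in\KR$, let $r(w)$ be the
number of entries $\pm t$ on the diagonal of $w$. By \eqref{pairs} there are
just as many entries $\pm1$ on the diagonal. So $r(w)=\rho(w)$, and the
permutation underlying $w$ has exactly $2r(w)$ fixed points.

\begin{theorem}[Ng\^o--Genestier]\label{main}
For every $w\in\KR$, all points of $\cA_w(k)$ have $p$-rank $r(w)$.
\end{theorem}

\begin{proof}
Let $A\in\cA_w(k)$. By definition $f(A,\iota)=L(g)$ for some $\iota$ and some
$g\in IwI$. Since $t\Lambda_i=gg^*\Lambda_i$, the Hodge sequence of $A_i$ is
identified with
\[
0\to\Lambda_i/g^*\Lambda_i\xrightarrow{\ g\ }\Lambda_i/t\Lambda_i
\to\Lambda_i/g\Lambda_i\to0 ,
\]
and pull-back by $\alpha_i$ is induced on all three terms by the inclusion
$\Lambda_i\subset\Lambda_{i-1}$. For any $h\in R$,
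\[
\operatorname{Coker}\bigl(\Lambda_i/h\Lambda_i\to
\Lambda_{i-1}/h\Lambda_{i-1}\bigr)
=\Lambda_{i-1}/(\Lambda_i+h\Lambda_{i-1})\simeq k/\chi_i(h)k .
\]
An isogeny is separable exactly when its tangent map, or equivalently its
cotangent map, is surjective. Taking $h=g$ and $h=g^*$, we get for
$1\leq i\leq n$
\[
\alpha_i^\vee\text{ separable}\iff\chi_i(g)\neq0,\qquad
\alpha_i\text{ separable}\iff\chi_{i'}(g)\neq0 .
\]
So exactly $\rho(g)$ of the $2n$ isogenies of degree $p$ in \eqref{p} are
separable, and the others are purely inseparable. The number $\#A_0[p](k)$,
which is the separable degree of $[p]$, is therefore $p^{\rho(g)}$. Finally
$\rho(g)=\rho(w)=r(w)$, because the $\chi_i$ are multiplicative.
\end{proof}

\begin{corollary}\label{ord}
The ordinary locus is the union of the strata indexed by the translations
$\mathrm t_{y\mu}$.
\end{corollary}

\begin{proof}
We have $r(w)=n$ exactly when the permutation underlying $w$ has $2n$ fixed
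points, that is, when $w$ is diagonal.
\end{proof}

\begin{corollary}\label{dense}
Every nonempty open subset of $\cA$ contains an ordinary point.
\end{corollary}

\begin{proof}
Let $U$ be such a subset. By Theorem~\ref{diagram}, $f(\pi^{-1}(U))$ is
nonempty and open in $\cM$. By Proposition~\ref{closure} it meets a cell $X_w$
with $w$ diagonal. So $U$ meets $\cA_w$, and Corollary~\ref{ord} applies.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{FLMP} E. Feigin, M. Lanini, M. Micheli, A. P\"utz,
\emph{Symplectic Grassmannians and cyclic quivers}, arXiv:2407.00654.

\bibitem{Go} U. G\"ortz, \emph{On the flatness of local models for the
symplectic group}, Adv. Math. 176 (2003), 89--115.

\bibitem{GY} U. G\"ortz, C.-F. Yu, \emph{Supersingular Kottwitz--Rapoport
strata and Deligne--Lusztig varieties}, J. Inst. Math. Jussieu 9 (2010),
357--390.

\bibitem{HN} T. Haines, B. C. Ng\^o, \emph{Alcoves associated to special
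fibers of local models}, Amer. J. Math. 124 (2002), 1125--1152.

\bibitem{Ham} P. Hamacher, \emph{The $p$-rank stratification on the Siegel
moduli space with Iwahori level structure}, Manuscripta Math. 143 (2014),
51--80.

\bibitem{Har} P. Hartwig, \emph{Kottwitz--Rapoport and $p$-rank strata in the
reduction of Shimura varieties of PEL type}, Ann. Inst. Fourier 65 (2015),
1031--1103.

\bibitem{IM} N. Iwahori, H. Matsumoto, \emph{On some Bruhat decomposition and
the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math.
IH\'ES 25 (1965), 5--48.

\bibitem{dJ} A. J. de Jong, \emph{The moduli spaces of principally polarized
abelian varieties with $\Gamma_0(p)$-level structure}, J. Algebraic Geom. 2
(1993), 667--688.

\bibitem{KR} R. Kottwitz, M. Rapoport, \emph{Minuscule alcoves for $GL_n$ and
$GSp_{2n}$}, Manuscripta Math. 102 (2000), 403--428.

\bibitem{Mi} M. Micheli, \emph{Some Lagrangian quiver Grassmannians for the
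equioriented cycle}, arXiv:2507.15841.

\bibitem{NG} B. C. Ng\^o, A. Genestier, \emph{Alc\^oves et $p$-rang des
vari\'et\'es ab\'eliennes}, Ann. Inst. Fourier 52 (2002), 1665--1680;
arXiv:math/0107223.

\bibitem{PR} G. Pappas, M. Rapoport, \emph{Toric schemes and integral models
for Shimura varieties with $\Gamma_1(p)$-type level}, arXiv:2602.23245.

\bibitem{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Studies 141, Princeton University Press, 1996.

\bibitem{OT} J. Tate, F. Oort, \emph{Group schemes of prime order}, Ann. Sci.
\'Ecole Norm. Sup. (4) 3 (1970), 1--21.

\end{thebibliography}
\end{small}

\end{document}
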